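# Universal control of path-entangled light with $N+o(N)$ multi-mode waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a fixed cascade of $N+o(N)$ multi-mode waveguides, separated by phase masks, can perform every $N$-port unitary transformation exactly. It can therefore create every two-photon state of $N$ paths from a path-entangled source. Two waveguide lengths suffice. The shortest cascades previously proved universal have about $2N$ stages. We also prove, for every $N\ge3$, that $N$ equal multi-port beam splitters are never enough, although they supply the right number of parameters.

---

Linear optical quantum computation [1] and boson sampling [2] require photons to interfere among many paths in a prescribed way. Each beam splitter (BS) that a photon crosses adds loss, so one wants to know how few are needed.

A planar multi-mode waveguide (MMW) mixes many paths in one element [3] and supports two-photon interference [4]. Poem, Gilead and Silberberg [5] showed that a tunable two-mirror MMW with up to five ports acts coherently on path-entangled photon pairs. Each setting of their waveguide produces a one-parameter family of states. To reach all states, one can cascade $N$-port mixers $V_j$ with adjustable diagonal phase masks $\Phi_j$:

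$$U=\Phi_LV_L\Phi_{L-1}\cdots\Phi_1V_1\Phi_0. \tag{1}$$

The cascade is *universal* if the masks can be set to give every $U\in\mathrm U(N)$. It has at most $N+L(N-1)$ effective parameters, so universality requires $L\ge N$.

Numerical work suggested that $L=N$ suffices [6], but later simulations with block-diagonal targets favored $L=N+1$ [7]. Álvarez-Vizoso and Barral [8] proved that $L=N$ fails for almost all independently chosen mixers, and for Fourier mixers when $N=4$.

Proved constructions are twice as long. Rectangular meshes use $2N$ layers of 50:50 couplers [9], even when only about $N$ phase layers are adjustable [10]. The decomposition into partial Fourier transforms also has about $2N$ stages [11]. For MMWs, López Pastor, Lundeen and Marquardt obtained $L=6N$ [12], and Girouard and Quesada reduced this to $2N+4$ [13]. To our knowledge, it has remained open whether an MMW cascade can avoid the factor of two.

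Here we show that it can, by using the tunability of the waveguide in Ref. [5]. We write $\zeta$ for the length of an MMW relative to its full imaging length.

**Theorem 1.** *Let $p$ be an odd prime and $N$ a sufficiently large multiple of $2p$, with $\frac12N^{1/14}\le p\le2N^{1/14}$. There is a universal cascade of*

$$L=N+O(N^{13/14}\log^3N) \tag{2}$$

*$N$-port MMWs, each with $\zeta=1/(2N)$ or $\zeta=1/(2p)$. Only the masks depend on the target.*

By Bertrand's postulate, any large number of paths can be brought to this form by adding $O(N^{1/14})$ unused ports.

**Theorem 2.** *Let $N\ge3$ and $L=N$, and let the $V_j$ be any unitaries without zero entries. Then Eq. (1) misses almost every element of $\mathrm U(1)\times\mathrm U(N-1)$, and a set of positive Haar measure in $\mathrm U(N)$.*

For Theorem 1 we bundle the ports into *wires* of $p$ ports each. We arrange that all couplings between wires are weak, and realize a weak coupling with almost no wasted phases. Meshes of multi-mode blocks appear in Ref. [14]. Weak couplings are known to dominate the interior of meshes for random targets [15], but we need them everywhere and for every target. Two-arm and perturbative circuits have been used for non-unitary, attenuated matrix multiplication [16]. Our construction is lossless.

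Throughout, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ is the Frobenius norm, and implied constants are absolute.

We use the paraxial, perfect-mirror model of Ref. [5]. Between mirrors at $x=0$ and $x=D$, the mode $\sin(\pi kx/D)$ acquires the phase $e^{2\pi ik^2\zeta}$. The ports are identical, symmetric, non-overlapping beams centered at $x=yD/N$, with $y=\frac12,\dots,N-\frac12$. Extending the field to an odd, $2D$-periodic function defines $|y\rangle$ for every half-integer $y$, with $|{-y}\rangle=-|y\rangle$ and $|y+2N\rangle=|y\rangle$.

Let $N=nm$ and $\zeta=1/(2n)$. The Gauss sum

$$e^{i\pi k^2/n}=\sum_{j=0}^{n-1}c_j\,e^{i\pi k(2j+n)/n},\qquad c_j=\frac{e^{i\pi/4}}{\sqrt n}\,e^{-i\pi(2j+n)^2/4n},$$

expresses the propagation as a sum of $n$ translations [3]:

$$|y\rangle\mapsto\sum_{j=0}^{n-1}c_j\,|y+2mj+N\rangle. \tag{3}$$

Up to a sign, the translation by $N$ is the reflection about the center of the MMW. It commutes with propagation and maps masks to masks. All these reflections can thus be moved to the output and absorbed in the target.

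Up to signs, the ports are the vectors $|y_0+2ma\rangle$, with $y_0=\frac12,\dots,m-\frac12$ and $a=0,\dots,n-1$. The amplitude from $a$ to $b$ is $c_{b-a}$. This equals $e^{2\pi iab/n}/\sqrt n$ times a phase depending on $a$ and a phase depending on $b$. Up to masks, the MMW is therefore $m$ parallel copies of the Fourier matrix $F_n$. We call it a *full stage* when $n=N$ and a *block stage* when $n=p$.

We begin with two-port operations. A *coupler layer* is any set of $2\times2$ unitaries acting on disjoint pairs of ports.

**(A)** *A fixed number $O(\log^2N)$ of full stages realizes any permutation of the ports and any coupler layer.*

The first part of the argument follows Ref. [12]. Four full stages give any circulant unitary, since $F_N\Phi F_N^\dagger=F_N\Phi F_N^3$. Let $X$ be the cyclic shift and $\nu=N/2$. The circulant $(1+iX^\nu)/\sqrt2$ is a 50:50 BS on each pair $(x,x+\nu)$. Two of these, with masks, give arbitrary independent unitaries on those pairs.

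Conjugating the circulant $X^s(1+X^\nu)/2+(1-X^\nu)/2$ by Hadamard gates on the same pairs shifts the first half of the ports cyclically by $s$ and fixes the second half. For any fixed $s$, we thus obtain arbitrary gates on the pairs $(x,\nu+(x+s\bmod\nu))$, $0\le x<\nu$, in $O(1)$ stages.

Any set of disjoint exchanges $(x,x+d)$ with a common $d$ now takes $O(1)$ stages. Pairs that straddle the two halves are already covered. For the pairs inside one half, we move one member to the other half, exchange, and move it back.

Batcher's merge-exchange network sorts any $N$ items in $O(\log^2N)$ such rounds [17], which gives all permutations. A general coupler layer is a permutation conjugate of one on the pairs $(x,x+\nu)$. This proves (A).

By (A), we may route any chosen wires onto the Fourier blocks of the block stages. We take $K=N/p$ wires of consecutive ports, and write $\mathcal E_i$ for the coordinate subspace of wire $i$. The next step is where the factor of two is saved.

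**(B)** *Let $Y$ be a $p\times p$ matrix with $\|Y\|_2\le1/[16(p+1)]$. There is a two-wire unitary $g$ that maps $\mathbb C^p\oplus0$ onto the graph $\{(v,Yv)\}$. Any set of such gates on disjoint pairs of wires takes $p+3$ block stages and $O(\log^2N)$ full stages in total.*

Write $F=F_p$, $\omega=e^{2\pi i/p}$ and $C=\mathrm{diag}(\omega^{x^2/2})$, where $1/2$ is the inverse of $2$ modulo $p$. The port basis, labeled $t=\infty$, and the columns of $C^tF$, $t=0,\dots,p-1$, form $p+1$ mutually unbiased bases [18]. Every Hermitian matrix is therefore a Frobenius-orthogonal sum of $p+1$ matrices, one diagonal in each basis. We assign the trace to $t=\infty$.

Given a complex $p\times p$ matrix $Z$, decompose its two Hermitian parts in this way:

$$Z=\sum_th_t+i\sum_th'_t.$$

Put $s_t=1$ for $t=\infty,0,\dots,(p-1)/2$, and $s_t=-1$ otherwise. With Pauli matrices acting on the wire label, define

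$$g(Z)=\prod_te^{i(\sigma_x+s_t)\otimes h_t}\ \prod_te^{i(\sigma_y+s_t)\otimes h'_t}, \tag{4}$$

where each product is ordered $\infty,0,\dots,p-1$ from the left.

The generators in Eq. (4) add up to a matrix whose lower-left block is $Z$. Their Frobenius norms add up to some $\tau\le2\sqrt{2(p+1)}\,\|Z\|_2$. The second derivative of $g(\lambda Z)$ with respect to real $\lambda$ has Frobenius norm at most $\tau^2$. Hence

$$g_{21}=iZ+E,\qquad\|E\|_2\le\tau^2/2\le4(p+1)\|Z\|_2^2.$$

It follows that the continuous map

$$Z\mapsto Z+i(g_{21}-Yg_{11})=i(E-Yg_{11})$$

sends the ball $\|Z\|_2\le1/[8(p+1)]$ into itself. By Brouwer's theorem it has a fixed point. There $g_{21}=Yg_{11}$, as required.

To count stages, pass to the eigenbasis of $\sigma_x$ with one coupler layer. The first product in Eq. (4) then splits between the two arms of an interferometer. Factors with $s_t=1$ act only in one arm, as $e^{2ih_t}$. Factors with $s_t=-1$ act only in the other, as $e^{-2ih_t}$. Each arm thus visits only half of the bases, and the two arms run simultaneously.

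The factor $t=\infty$ is a mask. After an identity factor with $t=p$ is added to the second arm, each arm has $(p+1)/2$ factors of the form $C^tF\Phi F^\dagger C^{-t}$, with consecutive $t$. Between neighboring masks there stands

$$F^\dagger CF=\gamma\,C^\dagger FC^\dagger,\qquad|\gamma|=1,$$

as one sees by completing the square. This costs one stage. The two ends cost one stage each, because $F^\dagger$ is $F$ times a permutation, which (A) supplies.

The first product therefore takes $(p+3)/2$ block stages, and so does the second. Idle wires use $h_t=h'_t=0$. This proves (B).

We turn to a general target $U$, which must be reduced to gates this weak. Divide the wires into $p$ consecutive *groups* whose sizes differ by at most one wire. Let $P_b=\iota_b\iota_b^\dagger$ project onto the first $b$ groups, where $\iota_b$ is the inclusion, $P_0=0$ and $P_p=1$.

Let $M_b=\iota_b^\dagger U\iota_b$ be the corresponding corner of $U$. We measure the number of its small singular values by

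$$u_b=\frac{\varepsilon^2}{N}\,\mathrm{tr}\,(M_bM_b^\dagger+\varepsilon^2)^{-1},\qquad u=\sum_{b=1}^{p-1}u_b,\qquad\varepsilon=\frac1{2p^3}. \tag{5}$$

**(C)** *Multiplying $U$ by $O(p^{12}\log p)$ suitable coupler layers makes $u\le p^{-2}$.*

Let $f(M)=\log\det(MM^\dagger+\varepsilon^2)$. The potential $\sum_bf(M_b)$ is confined to an interval of length $O(pN\log p)$. It suffices to show that, whenever $u>p^{-2}$, some coupler layer raises the potential by $\Omega(Np^{-11})$.

Choose a uniformly random perfect matching of the ports. Let $H$ be the sum of $e^{i\phi}|x\rangle\langle x'|+\text{h.c.}$ over its pairs, with independent uniform phases. Then $e^{i\eta H}=\cos\eta+iH\sin\eta$ is a coupler layer and $\mathbb EH=0$. For fixed matrices $\Theta$ and $\Theta'$,

$$\mathbb E\,\mathrm{tr}(\Theta H\Theta'H)=\frac{\mathrm{tr}\,\Theta\ \mathrm{tr}\,\Theta'-\sum_x\Theta_{xx}\Theta'_{xx}}{N-1}. \tag{6}$$

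Fix $b$ and drop its index. Set $\alpha=(MM^\dagger+\varepsilon^2)^{-1}$, $\beta=(M^\dagger M+\varepsilon^2)^{-1}$, and

$$\hat M=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix},\qquad\mathcal G=(\hat M-i\varepsilon)^{-1}=\begin{pmatrix}i\varepsilon\alpha&\alpha M\\M^\dagger\alpha&i\varepsilon\beta\end{pmatrix}.$$

Then $f(M)=\log|\det(\hat M-i\varepsilon)|$, $\|\mathcal G\|\le1/\varepsilon$ and $\|\mathcal G\|_2^2=2\,\mathrm{tr}\,\alpha$.

Replacing $U$ by $e^{i\eta H}U$ changes $M$ by

$$\Delta=(\cos\eta-1)M+i\Xi\sin\eta,\qquad\Xi=\iota^\dagger HU\iota.$$

Here $\|\Delta\|\le\eta$ and $\|\Delta-i\eta\Xi\|\le\eta^2/2$. For $1/N\le\eta/\varepsilon\le1/2$, expanding the change $\delta f=\mathrm{Re}\,\mathrm{tr}\log(1+\mathcal G\hat\Delta)$ gives

$$\delta f=2\,\mathrm{Re}\,\mathrm{tr}(M^\dagger\alpha\Delta)+\eta^2\Big\{\varepsilon^2\,\mathrm{tr}(\alpha\Xi\beta\Xi^\dagger)+\mathrm{Re}\,\mathrm{tr}\big[(M^\dagger\alpha\Xi)^2\big]\Big\}+O\!\left(\frac{\eta^3\,\mathrm{tr}\,\alpha}{\varepsilon}\right).$$

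The first term has mean $2(\cos\eta-1)\,\mathrm{tr}(M^\dagger\alpha M)\ge-\eta^2N$. By Eq. (6) and the bound $|\sum_x\Theta_{xx}\Theta'_{xx}|\le\|\Theta\|_2\|\Theta'\|_2$, the braces have mean

$$\frac{\varepsilon^2(\mathrm{tr}\,\alpha)^2+(\mathrm{tr}\,MM^\dagger\alpha)^2}{N-1}+O\!\left(\frac{\mathrm{tr}\,\alpha}{N}\right).$$

We discard the second square, which is non-negative, and absorb the last error using $1/N\le\eta/\varepsilon$. Summing over $b$, with $\sum_bu_b^2\ge u^2/p$, we obtain

$$\mathbb E\sum_b\delta f\ \ge\ N\frac{\eta^2}{\varepsilon^2}\left[\frac{u^2}{p}-p\varepsilon^2-c_*\frac{\eta}{\varepsilon}\,u\right] \tag{7}$$

for an absolute constant $c_*\ge1$.

Take $\eta/\varepsilon=1/(4c_*p^3)$, which is admissible for large $N$. If $u>p^{-2}$, each negative term in the bracket is at most $u^2/(4p)$ in size. The mean gain is then $\Omega(Np^{-11})$, and some layer attains it. This proves (C).

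The matrices reached by a fixed cascade form a compact set. It is therefore enough to realize targets for which $u\le2p^{-2}$ and every $M_b$ is invertible, since these approximate every target with $u\le p^{-2}$. Put $r=8N/p^2$, and call a unitary $Q$ *nearly block-diagonal* if $\mathrm{rank}\,P_bQ(1-P_b)\le r$ for all $b$.

**(D)** *For large $N$, every such target factors as $U=Q'\Gamma Q''$, where $Q'$ and $Q''$ are nearly block-diagonal and $\Gamma$ consists of $K$ layers of gates from (B).*

We first construct a well-conditioned basis adapted to both the input and the output. Define

$$\mathcal N_b=\mathrm{ran}\,P_b\ \cap\ \ker(P_{b-1}U),\qquad b=1,\dots,p.$$

Because $M_{b-1}$ is invertible, $\mathcal N_b$ is a complement of $\mathrm{ran}\,P_{b-1}$ in $\mathrm{ran}\,P_b$. Let $A=(A_1\cdots A_p)$, where the columns of $A_b$ are an orthonormal basis of $\mathcal N_b$. Then $A$ is invertible, $\|A\|\le\sqrt p$, and

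$$(1-P_b)AP_b=0,\qquad P_bUA(1-P_b)=0. \tag{8}$$

Comparing ranges and kernels shows that the idempotent $\Pi_b=AP_bA^{-1}$ equals $\iota_bM_b^{-1}\iota_b^\dagger U$. The $b$th block row of $A^{-1}$ is $A_b^\dagger(\Pi_b-\Pi_{b-1})$.

By Eq. (5), the corners have altogether at most $2Nu\le r/2$ singular values below $\varepsilon$. Thus $A^{-1}$ is a matrix of norm at most $2\sqrt p/\varepsilon$ plus a matrix of rank at most $r$. So at most $r$ singular values of $A$ lie below $\varepsilon/(2\sqrt p)$. Raising them to that value gives a matrix $B$ with

$$\mathrm{rank}(B-A)\le r,\qquad\kappa=\|B\|\,\|B^{-1}\|\le4p^4. \tag{9}$$

Next we orthogonalize this basis in a changing order, as in the description of flags by wiring diagrams [19]. Let $W$ be block-diagonal, with an independent Haar-random unitary on each group. Let $w_i$ be its $p$ columns belonging to wire $i$. Put $\mathcal L_i=\mathrm{ran}(Bw_i)$ and $\mathcal L_S=\sum_{l\in S}\mathcal L_l$.

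Each ordering of the wires defines mutually orthogonal $p$-dimensional spaces

$$\mathcal A_i=(\mathcal L_S+\mathcal L_i)\cap\mathcal L_S^\perp,$$

where $S$ is the set of wires preceding $i$. We pass from the order $K,\dots,1$ to the order $1,\dots,K$ by the $K$ rounds of neighbor exchanges of odd–even transposition sorting [17].

Consider one exchange, from $(S,i,j,S')$ to $(S,j,i,S')$. It replaces $\mathcal A_i,\mathcal A_j$ by spaces $\mathcal A_i',\mathcal A_j'$ with the same sum, and changes no others. Write $P[\cdot]$ for the orthogonal projector onto a space. The strength $\theta$ of the exchange is defined by

$$\theta^2=p-\mathrm{tr}\big(P[\mathcal A_i]P[\mathcal A'_i]\big)=\big\|P[\mathcal A'_j]P[\mathcal A_i]\big\|_2^2=\big\|P[\mathcal A_j]P[\mathcal A'_i]\big\|_2^2. \tag{10}$$

The matrix $P[\mathcal L_S^\perp]Bw_i$ has range $\mathcal A_i$. Its singular values are at least $1/\|B^{-1}\|$, because $w_i$ is orthogonal to all $w_l$ with $l\in S$. Since $\mathcal A'_j\subset\mathcal L_S^\perp$, it follows that

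$$\theta\le\|B^{-1}\|\ \big\|P[\mathcal A'_j]Bw_i\big\|_2. \tag{11}$$

Look at the wires other than $i$ and $j$ in the group of $i$, and suppose first that at least half of them lie in $S'$. Condition on the $w_l$ with $l\in S\cup\{j\}$, which fixes $\mathcal A'_j$. Each column $w$ of $w_i$ is then uniform on the unit sphere of a space of dimension $d\ge N/(3p)$.

For a fixed unit vector $e$ and $0\le t\le1$,

$$\Pr\big(|e^\dagger Bw|^2>t\|B\|^2\big)\le(1-t)^{d-1}.$$

Take $t=3\log N/(d-1)$, and let $e$ run over an orthonormal basis of $\mathcal A'_j$. Except with probability at most $p^2N^{-3}$,

$$\theta\le\kappa p\sqrt t=O\!\left(p^{11/2}\sqrt{\log N/N}\right)=o(1/p). \tag{12}$$

Otherwise, at least half of those wires lie in $S$, and we use the dual spaces $\mathcal L_l^*=\mathrm{ran}[(B^\dagger)^{-1}w_l]$. The orthogonal complement of $\mathcal L_S$ is the sum of the $\mathcal L_l^*$ with $l\notin S$. Orthogonalizing the dual spaces in the reversed order therefore gives the same spaces $\mathcal A_l$.

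We now repeat the argument with $(B^\dagger)^{-1}$, which has the same $\kappa$, conditioning on the wires in $S'\cup\{j\}$. This bounds the last expression in Eq. (10), and again yields Eq. (12).

There are fewer than $K^2$ exchanges, so the total failure probability is below $1/N$. Fix a $W$ for which Eq. (12) holds at every exchange. Each $\mathcal A_i'$ is then the graph of a map $Y:\mathcal A_i\to\mathcal A_j$ with $\|Y\|_2\le\theta/\sqrt{1-\theta^2}$. For large $N$, this is within the range of (B).

Let $Q_0$ be a unitary that maps each $\mathcal E_i$ onto the space $\mathcal A_i$ of the initial order. Suppose that $Q_{\ell-1}$ does the same for the order reached after $\ell-1$ rounds. Apply (B) to the graphs of round $\ell$, pulled back by $Q_{\ell-1}$. This gives a layer $\Gamma_\ell$ such that $Q_\ell=Q_{\ell-1}\Gamma_\ell$ has the same property after round $\ell$. The second wire of each pair is mapped correctly by unitarity.

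With $\Gamma=\Gamma_1\cdots\Gamma_K$, we have

$$U=(UQ_0)\,\Gamma\,Q_K^\dagger. \tag{13}$$

By construction, $Q_0(1-P_b)$ has the same range as $B(1-P_b)$, and $Q_KP_b$ has the same range as $BP_b$. Equations (8) and (9) then show that $P_bUQ_0(1-P_b)$ and $(1-P_b)Q_KP_b$ have rank at most $r$. This proves (D).

**(E)** *A nearly block-diagonal unitary $Q$ takes $O((N/p)\log N)$ coupler layers.*

The corners $P_bQ(1-P_b)$ and $(1-P_b)QP_b$ have equal rank, since both ranks count the singular values of $\iota_b^\dagger Q\iota_b$ below one. Each group therefore contains a subspace of codimension at most $2r$ that $Q$ maps into the same group. Extend these maps to unitaries on the groups. The resulting block-diagonal matrix takes $O(N/p)$ coupler layers, by running the meshes of Ref. [9] in parallel.

The remaining factor of $Q$ has at most $2pr=16N/p$ eigenvalues different from one. It is a product of at most that many operators $1+(e^{i\phi}-1)vv^\dagger$. For each of them, a binary tree of $\lceil\log_2N\rceil$ coupler layers collects $v$ into one port, as in Ref. [2]. We apply the phase there and undo the tree. This proves (E).

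We can now add up the stages. The factor $\Gamma$ uses $K(p+3)=N+3N/p$ block stages. The routing in (B), the two factors treated in (E), and the inverses of the layers in (C) together use

$$O\big([(N/p)\log N+p^{12}\log p]\log^2N\big)=O(N^{13/14}\log^3N)$$

full stages. Padding each part with identity layers makes the sequence of MMWs independent of $U$. Theorem 1 follows. ∎

We next prove Theorem 2. All sets below are semialgebraic, and we use the standard fact that the dimension of such a set is at most that of its image under a semialgebraic map plus the largest fiber dimension [20]. We normalize each inner mask to have last entry one, so that it ranges over a torus of dimension $N-1$.

Call a vector *dense* if it has no zero entry. For a unitary $V$ without zero entries and a unit vector $\psi$, the output intensities after a mask $\mathrm{diag}(z)$ are

$$\mu_b(z)=\Big(\sum_aV_{ba}\psi_az_a\Big)\Big(\sum_c\overline{V_{bc}\psi_c}\,z_c^{-1}\Big). \tag{14}$$

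**(F)** *Let $N\ge3$ and let $\psi$ be dense. On the torus, (i) the differential of $\mu=(\mu_1,\dots,\mu_N)$ has rank $N-1$ outside a set of codimension at least one, (ii) every level set of $\mu$ has codimension at least two, and (iii) the zero set of each $\mu_b$ has codimension at least two.*

We use initial forms, in the manner of Ref. [21]. Give $z_a$ a real weight $\xi_a$, with $\xi_N=0$. The *top part* of a Laurent polynomial is the sum of its terms of largest weight.

Suppose that $\xi$ has a unique largest entry $\xi_a$. The top part of $\mu_b$ then consists of the terms in $z_a/z_c$ for which $\xi_c$ is minimal. For each such $c$, orthogonality of the columns of $V$ shows that

$$\sum_b\frac{V_{bc}}{V_{ba}}\,\mu_b\quad\text{has top part}\quad\psi_a\overline{\psi_c}\,\frac{z_a}{z_c}. \tag{15}$$

In the same way, some combination has a monomial top part of positive weight whenever $\xi$ has a unique smallest entry.

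For (i), take $\xi=(1,0,\dots,0)$. Equation (15) gives $N-1$ combinations whose top parts are algebraically independent. The combinations are therefore algebraically independent, and their Jacobian is a non-zero Laurent polynomial.

For (ii), suppose that a level set $\mu=\mu^0$ had codimension at most one. The torus is totally real in $(\mathbb C^*)^{N-1}$, so the common complex zeros of the $\mu_b-\mu_b^0$ would contain a hypersurface. These Laurent polynomials would then share a factor $q$ that is not a monomial.

The top part of $q$ is not a monomial for any $\xi$ in the normal cone of an edge of its Newton polytope. This cone has codimension one. The weights with ties at both the largest and the smallest entry form a set of codimension at least two. Some $\xi$ in the cone therefore has a unique largest or smallest entry. For that $\xi$, the top part of $q$ divides a monomial, by Eq. (15) or its counterpart. This is a contradiction.

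For (iii), the map $z\mapsto\sum_aV_{ba}\psi_az_a\in\mathbb C$ has real rank two except at the finitely many points where all its terms are collinear. Since the torus has dimension at least two, this proves (F).

Now let $G=V_N\Phi_{N-1}\cdots\Phi_1V_1$, and let $\mathcal X$ be the set of inner masks for which $Ge_1\propto e_1$. We claim that

$$\mathrm{codim}\,\mathcal X\ge2N-2. \tag{16}$$

Follow a photon from the first port. It arrives at mask $k$ in the state $\psi^{(k)}$, where $\psi^{(1)}=V_1e_1$ and $\psi^{(k+1)}=V_{k+1}\Phi_k\psi^{(k)}$. On $\mathcal X$ we have $\Phi_{N-1}\psi^{(N-1)}\propto V_N^\dagger e_1$. Hence $\psi^{(1)}$ and $\psi^{(N-1)}$ are dense, the intensities of $\psi^{(N-1)}$ are prescribed, and $\Phi_{N-1}$ is determined by the earlier masks. We split $\mathcal X$ into three parts.

In the first part, for some $k\le N-2$, the intensities of $\psi^{(k+1)}$ have rank $N-1$ as functions of $\Phi_k$. Then $\psi^{(k+1)}$ is dense, because a vanishing intensity has zero differential and the intensities sum to one. The mask $\Phi_k$ varies all the intensities, and $\Phi_{k+1}$ varies all the relative phases. So the map from the masks to $[Ge_1]\in\mathbb{CP}^{N-1}$ is a submersion, and this part has codimension $2N-2$.

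In the second part, some $\psi^{(k)}$ occupies a single port $a$. Then $\Phi_{k-1}\psi^{(k-1)}$ is proportional to the dense vector $V_k^\dagger e_a$. Both $\Phi_{k-1}$ and $\Phi_{N-1}$ are determined by their predecessors, so the codimension is at least $2N-2$.

In the remaining part, put $\chi_k=1$ if $\psi^{(k)}$ is dense and $\chi_k=0$ otherwise. Fix this pattern. Given the earlier masks, the allowed values of $\Phi_k$, for $1\le k\le N-2$, have codimension at least

$$1+\chi_k-\chi_{k+1}+\delta_{k,N-2}. \tag{17}$$

Indeed, for $(\chi_k,\chi_{k+1})=(1,1)$ the rank is deficient, so (i) applies. At $k=N-2$, the prescribed intensities and (ii) give the extra unit. The case $(1,0)$ is (iii).

If $\chi_k=0$, the photon still occupies at least two ports, so every $\mu_b$ in Eq. (14) is non-constant. Requiring a zero intensity, or prescribing the intensities at $k=N-2$, then costs at least one dimension. In the only other case, Eq. (17) is zero.

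Since $\chi_1=\chi_{N-1}=1$, the bounds in Eq. (17) sum to $N-1$. The determined mask $\Phi_{N-1}$ contributes another $N-1$. This proves Eq. (16).

The product $\Phi_NG\Phi_0$ lies in $\mathrm U(1)\times\mathrm U(N-1)$ exactly when the inner masks lie in $\mathcal X$. Such a $G$ commutes with a two-parameter group of masks, so the outer masks add at most $2N-2$ dimensions. The reachable elements of this subgroup thus form a set of dimension at most $(N-1)^2$, whereas the subgroup has dimension $(N-1)^2+1$.

The missed set in $\mathrm U(N)$ is non-empty and open, so it has positive Haar measure. Theorem 2 follows. ∎

If a cascade contains a block stage, the two adjacent masks share more than one redundant phase, and counting alone excludes $L=N$. The bound $L\ge N+1$ therefore holds for every cascade of the two kinds of MMW in Theorem 1.

Finally, we return to photon pairs. Extending the source of Ref. [5] from two pump beams to $N$ beams with adjustable amplitudes gives the state $\sum_x\lambda_x(a_x^\dagger)^2|0\rangle$, with $\lambda_x\ge0$. The cascade turns it into

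$$\sum_{x,x'}\big(U\,\mathrm{diag}(\lambda)\,U^T\big)_{xx'}\,a_x^\dagger a_{x'}^\dagger|0\rangle. \tag{18}$$

By Takagi's theorem, every complex symmetric matrix has the form $U\,\mathrm{diag}(\lambda)\,U^T$ [22]. Every pure two-photon state of $N$ paths is therefore reached, with no post-selection beyond the emission of one pair.

The length is asymptotically optimal for this task too. These states have $(N+2)(N-1)$ real parameters, while the source and the masks supply at most $(L+2)(N-1)$. Hence $L\ge N$.

In summary, the smallest universal MMW cascade has $(1+o(1))N$ stages, half the number in earlier proofs. The parameter-counting value $L=N$ is unattainable with equal multi-port BSs for every $N\ge3$. The construction assumes ideal waveguides, and it counts stages rather than propagation length. Its advantage is asymptotic, and we claim no saving at present device sizes. It also uses two relative lengths. Whether $N+o(N)$ identical Fourier stages suffice, and whether $N+1$ do as the simulations of Ref. [7] suggest, remain open.

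---

[1] E. Knill, R. Laflamme and G. J. Milburn, Nature **409**, 46 (2001).

[2] S. Aaronson and A. Arkhipov, arXiv:1011.3245.

[3] M. Bachmann, P. A. Besse and H. Melchior, Appl. Opt. **33**, 3905 (1994); L. B. Soldano and E. C. M. Pennings, J. Lightwave Technol. **13**, 615 (1995).

[4] A. Peruzzo *et al.*, Nat. Commun. **2**, 224 (2011).

[5] E. Poem, Y. Gilead and Y. Silberberg, arXiv:1201.3797.

[6] M. Yu. Saygin *et al.*, Phys. Rev. Lett. **124**, 010501 (2020).

[7] L. Pereira *et al.*, arXiv:2002.01371.

[8] J. Álvarez-Vizoso and D. Barral, *Universality of layered programmable decompositions by Fourier absorption*, arXiv:2510.19397.

[9] W. R. Clements *et al.*, Optica **3**, 1460 (2016).

[10] B. A. Bell and I. A. Walmsley, APL Photonics **6**, 070804 (2021).

[11] M. Idel and M. M. Wolf, Linear Algebra Appl. **471**, 76 (2015).

[12] V. J. López Pastor, J. S. Lundeen and F. Marquardt, Opt. Express **29**, 38441 (2021).

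[13] V. Girouard and N. Quesada, arXiv:2508.20010.

[14] S. P. Kumar and I. Dhand, arXiv:2001.02012; C. Arends *et al.*, arXiv:2309.12440.

[15] R. Burgwal *et al.*, arXiv:1704.01945; R. Hamerly *et al.*, arXiv:2408.09673.

[16] S. A. Fldzhyan, M. Yu. Saygin and S. S. Straupe, arXiv:2408.00669; S. A. Fldzhyan, S. S. Straupe and M. Yu. Saygin, arXiv:2606.02451.

[17] D. E. Knuth, *The Art of Computer Programming*, Vol. 3, 2nd ed. (Addison-Wesley, 1998), Algorithm 5.2.2M and Sec. 5.3.4.

[18] W. K. Wootters and B. D. Fields, Ann. Phys. (N.Y.) **191**, 363 (1989).

[19] A. Berenstein, S. Fomin and A. Zelevinsky, Adv. Math. **122**, 49 (1996).

[20] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).

[21] D. N. Bernstein, Funct. Anal. Appl. **9**, 183 (1975).

[22] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. (Cambridge University Press, 2013), Sec. 4.4.
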